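\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\title{Neutralino relic density including coannihilations\\ and long-range forces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive an explicit formula for the invariant coannihilation rate that includes the Sommerfeld effect to all orders, for any number of coupled channels, any mass splittings, any mediator masses and any partial wave. Above the pair thresholds the rate follows from the inverse of one real matrix integral, given by a series that converges factorially at any coupling. A second integral extends the formula to closed channels, resonances and bound states, and turns the thermal average into a contour integral of a smooth function.
\end{abstract}

\section{INTRODUCTION}

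The lightest neutralino of the Minimal Supersymmetric Standard Model (MSSM) remains a standard dark matter candidate. When heavy, it is often almost degenerate with other neutralinos and charginos, and its abundance is set by the annihilation of all these states together.

The dark matter density is now known to about one percent \cite{Planck}, and relic density calculations aim at the same precision. Edsj\"o and Gondolo \cite{EG} collected all tree-level coannihilations into one temperature-independent rate $W(s)$. At TeV masses the tree level is not enough. Bosons exchanged before the annihilation distort the wave function of the pair and convert one pair into another \cite{Hisano}. This Sommerfeld effect is included by solving a matrix Schr\"odinger equation numerically \cite{CST,HIU,BHR}, and even a single Yukawa channel is treated numerically \cite{FPP}. The analytic results in use are for Coulomb potentials that can be diagonalized together with the masses \cite{CST,Iengo,Cassel}, for approximate potentials or wave functions \cite{Cassel,Slatyer}, and for one loop \cite{DG}.

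Here we obtain $W(s)$ explicitly to all orders in the long-range force, with a priori error bounds, keeping the physical masses of the mediators and of the coannihilating particles. This is possible because $W(s)$ adds all incoming channels with equal weight, and this sum is simpler than its terms.

\section{FORMALISM}

Let $m_i$ and $g_i$ be the masses and multiplicities of the coannihilating particles, and $m$ the smallest mass. In kinetic and relative chemical equilibrium, their total density obeys \cite{GS,EG}
\begin{equation}
\frac{dn}{dt}=-3Hn-\frac{A}{n_{\rm eq}^2}\,(n^2-n_{\rm eq}^2),
\end{equation}
with
\begin{align}
A&=\frac{T}{16\pi^4}\int ds\,\sqrt{s-4m^2}\,K_1\!\Big(\frac{\sqrt s}{T}\Big)\,W(s),\label{eq:A}\\
W(s)&=\frac{2\sqrt s}{\sqrt{s-4m^2}}\sum_{ij}g_ig_j\,p_{ij}^2\,\sigma_{ij}.\label{eq:W}
\end{align}
Here $p_{ij}$ is the center-of-mass momentum and $K_1$ a modified Bessel function. We write $A_0$ and $W_0$ for the tree-level values.

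We adopt the non-relativistic description of the long-range force of ref.~\cite{BHR}. The pair states fall into sectors of fixed charge, spin, orbital angular momentum $\ell$ and total angular momentum. A sector has $N$ orthonormal channels $c=(ij)$. Put
\[
\epsilon=m(\sqrt s-2m),\qquad d_c=m(m_i+m_j-2m),\qquad D={\rm diag}(d_c).
\]
The radial equation is ${\cal H}u=\epsilon u$, where
\begin{equation}\label{eq:H}
{\cal H}=-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}+D-\sum_b U_b\,\frac{e^{-\mu_b r}}{r}.
\end{equation}
The finite sum runs over mediators of mass $\mu_b\ge0$, and $U_b/m$ is the Hermitian matrix of couplings of mediator $b$. The $U_b$ need not commute with each other or with $D$. For $\epsilon$ off the half-line $(-\infty,d_{\max}]$ we define $p_c=\sqrt{\epsilon-d_c}$ with $\Re p_c>0$, and $P={\rm diag}(p_c)$.

Annihilation probes the wave function at the origin. Let the vector $t_c$ be the coefficient of $r^{\ell+1}$ in the scattering state with incoming channel $c$, in units of its free value. The sum in eq.~(\ref{eq:W}) involves the $t_c$ only through $\sum_{c\ \rm open}p_c^{2\ell+1}t_ct_c^\dagger$. This is the continuum part of the spectral matrix
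\begin{equation}\label{eq:rho}
\rho(\epsilon)=\pi\,[(2\ell+1)!!]^2\lim_{r\to0}r^{-2\ell-2}\,\langle r|\delta(\epsilon-{\cal H})|r\rangle
\end{equation}
(see ref.~\cite{KL} for thermal rates written in terms of spectral functions). Its free value $\rho_0$ is $P^{2\ell+1}$ restricted to the open channels. Thus
\begin{equation}\label{eq:Wfull}
W(s)=W_0(s)+\frac{2\sqrt s}{\sqrt{s-4m^2}}\sum_{\rm sectors}\Tr\Gamma(\rho-\rho_0).
\end{equation}
The Hermitian matrix $\Gamma$ contains the short-distance annihilation rates, known for the MSSM \cite{BHR}, and may be a polynomial in $\epsilon$. It is normalized so that $\Tr\Gamma\rho_0$ is the tree-level contribution of the sector to $\sum g_ig_jp_{ij}^2\sigma_{ij}$. The problem is to find $\rho$.

To state the solution, let
\[
Q(z)=z^2+P^2,\qquad V_b(z)=Q(z)^{\ell}\,U_b\,Q(z+\mu_b)^{-\ell-1},
\]
and define the matrix $X=\sum_{k\ge0}X_k$ by
\begin{equation}\label{eq:X}
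X_0=1,\qquad X_k(z)=-\sum_b\int_z^\infty dy\;V_b(y)\,X_{k-1}(y+\mu_b).
\end{equation}
Form the two integrals along the real axis
\begin{equation}\label{eq:IJ}
I=\int_{-\infty}^{\infty}dz\;Q^{-\ell-1}X,\qquad
J=-\int_{-\infty}^{\infty}dz\;L\,X',
\end{equation}
where $L(z)=\frac12\big[\ln Q+\sum_{j=1}^{\ell}(1-z^{2j}Q^{-j})/j\big]$. Logarithms are principal and refer to an arbitrary fixed unit. Finally set
\begin{equation}\label{eq:M}
M(\epsilon)=(\pm i\pi+J)\,I^{-1}\quad\text{for }\pm\Im\epsilon>0,
\qquad \beta_\ell=\pi\,\frac{(2\ell-1)!!}{(2\ell)!!},
\end{equation}
so that $\beta_0=\pi$.

We show that at all energies, as an equality of measures,
\begin{equation}\label{eq:main}
\rho(\epsilon)=\frac{\beta_\ell}{2\pi i}\,\big[M(\epsilon+i0)-M(\epsilon-i0)\big].
\end{equation}
When all channels are open, $I$ is invertible and this reduces to
\begin{equation}\label{eq:open}
\boxed{\;\rho=\beta_\ell\,I^{-1}\;}\qquad(\epsilon>d_{\max}).
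\end{equation}
The thermal average needs no boundary values. It is
\begin{equation}\label{eq:therm}
A=A_0+\frac{T}{8\pi^5 i\,m}\sum_{\rm sectors}\beta_\ell\int_{\cal C}d\epsilon\;s\,K_1\!\Big(\frac{\sqrt s}{T}\Big)\Tr\Gamma\,(M-M_0),
\end{equation}
with $M_0=\pm i\pi P^{2\ell+1}/\beta_\ell$.

The contour ${\cal C}$ is a wedge running from $\infty\,e^{-i\theta}$ through $\epsilon_0$ to $\infty\,e^{i\theta}$, with $0<\theta<\pi/2$. Its vertex $\epsilon_0>-2m^2$ is real, lies below the lowest threshold of the sector and is not an eigenvalue. Bound states above $\epsilon_0$ are counted with their Boltzmann weight, as is appropriate in ionization equilibrium. Letting $\epsilon_0$ tend to the threshold keeps only scattering states.

The derivation has five steps. It uses Laplace transforms, which Martin applied to Yukawa potentials \cite{Martin} and which were extended to several channels in ref.~\cite{FRR}. It also uses the standard link between a spectral measure and a Weyl function at a singular endpoint \cite{GZ}.

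\medskip\noindent{\em Convergence.}
With operator norms, let $\nu(z)=\sum_b\|V_b(z)\|$, which is $O(z^{-2})$. Put $B(z)=\int_z^\infty\nu$ and $B=B(-\infty)$. Since $B(z)$ is non-increasing and $\mu_b\ge0$, induction in eq.~(\ref{eq:X}) gives
\[
\|X_k(z)\|\le B(z)^k/k!\,.
\]
So the series converges for all couplings, and
\begin{equation}\label{eq:delay}
X'(z)=\sum_bV_b(z)\,X(z+\mu_b)=O(z^{-2}).
\end{equation}
Both integrals in eq.~(\ref{eq:IJ}) converge absolutely. Stopping the series after order $k$ changes them by
\begin{equation}\label{eq:err}
\|\Delta I\|\le\sum_{j>k}\frac{B^j}{j!}\int\|Q^{-\ell-1}\|\,dz,\qquad
\|\Delta J\|\le\sum_{j\ge k}\frac{B^j}{j!}\int\|L\|\,\nu\,dz .
\end{equation}
These bounds are locally uniform in $\epsilon$, so $I$ and $J$ are analytic off $(-\infty,d_{\max}]$.

Rescaling $z$ by $|\epsilon|^{1/2}$ shows that $B=O(|\epsilon|^{-1/2})$ at large $|\epsilon|$ with $|\arg\epsilon|\le\pi/2$. There $IP^{2\ell+1}\to\beta_\ell$ and $J\to0$. Hence $\det I$ has only isolated zeros, and $M$ grows at most like a power in that region.

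\medskip\noindent{\em The decaying solution.}
Take $\Im\epsilon>0$. Then $Q(z)$ is singular at the points $ip_c$ in the second quadrant and $-ip_c$ in the fourth. Cut the $z$ plane along horizontal half-lines running to the left from these points.

The set of points at least a fixed distance from the cuts is mapped into itself by shifts to the right, and on it $\nu(z)\le{\rm const}/(1+|z|^2)$. Taking the integrals in eq.~(\ref{eq:X}) along horizontal rays, we find as before that $X$ is analytic and bounded on this set and obeys eq.~(\ref{eq:delay}).

For $\Re z\ge0$ we have $B(z)=O(1/|z|)$, so $X=1+O(1/z)$. The same estimate holds above the cuts, because $X\to1$ as $\Im z\to\infty$ and eq.~(\ref{eq:delay}) can be integrated vertically. On the negative real axis, $X=X(-\infty)+O(1/z)$.

By eq.~(\ref{eq:delay}), the function $\Phi=Q^{-\ell-1}X$ satisfies
\begin{equation}\label{eq:Phi}
(Q\Phi)'+2\ell z\,\Phi=\sum_bU_b\,\Phi(z+\mu_b).
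\end{equation}
Let ${\cal Z}$ be the loop that runs along the real axis from $-\infty$ to $x_0$, then up to $x_0+ih$, and back horizontally to $-\infty+ih$. We take $h>\max\Re p_c$ and $x_0>-\min\Im p_c$, so that it encloses the upper cuts. Define
\begin{equation}
f(r)=\int_{\cal Z}dz\;e^{zr}\,\Phi(z),\qquad r>0 .
\end{equation}
This does not depend on $x_0$. Therefore $\int_{\cal Z}e^{zr}\Phi(z+\mu_b)\,dz=e^{-\mu_br}f(r)$. Multiplying eq.~(\ref{eq:Phi}) by $e^{zr}$ and integrating by parts gives
\begin{equation}\label{eq:f}
r\,(f''+P^2f)-2\ell f'+\sum_bU_b\,e^{-\mu_br}f=0,
\end{equation}
which is ${\cal H}u=\epsilon u$ for $u=r^{-\ell}f$. Choosing $x_0<0$ shows that $u$ decays exponentially at large $r$.

\medskip\noindent{\em The origin.}
Since $\Phi=O(z^{-2\ell-2})$, at $r=0$ the loop can be opened onto the real axis. So $f(0)=I$.

We also need $f^{(2\ell+1)}(r)=\int_{\cal Z}e^{zr}z^{2\ell+1}\Phi\,dz$ at small $r$. Split the loop at $\Re z=-R$. Up to $O(z^{-2})$, the function $z^{2\ell+1}\Phi$ equals $X(-\infty)/z$ on the lower tail and $1/z$ on the upper one. As $r\to0$ the two tails give
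\[
-[1-X(-\infty)]\,(\ln Rr+\gamma_E)+O(1/R)+o(1),
\]
where $\gamma_E$ is Euler's constant.

In the remaining part we set $r=0$, and deform the path into the segment $[-R,R]$ followed by an arc from $R$ to $-R+ih$. The arc gives $i\pi+O(1/R)$. On the segment we integrate by parts, using $L'=z^{2\ell+1}Q^{-\ell-1}$ and $L(\pm R)=\ln R+O(R^{-2})$. This gives $[1-X(-\infty)]\ln R+J+O(R^{-1}\ln R)$. Adding the pieces and letting $R\to\infty$,
\begin{equation}\label{eq:deriv}
f^{(2\ell+1)}(r)=i\pi+J-[1-X(-\infty)](\ln r+\gamma_E)+o(1).
\end{equation}

The only finite singularity of eq.~(\ref{eq:f}) is a regular one at $r=0$, with exponents $0$ and $2\ell+1$. The radial equation therefore has the Frobenius solutions
\[
\varphi_+=r^{\ell+1}\,[1+O(r)],\qquad
\varphi_-=r^{-\ell}\Big(1+\sum_{j\ge1}a_jr^j\Big)+\varphi_+\Lambda\ln r .
\]
We fix the free coefficient $a_{2\ell+1}$ by requiring
\[
(r^\ell\varphi_-)^{(2\ell+1)}=(2\ell+1)!\,\Lambda\,(\ln r+\gamma_E)+o(1).
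\]
All coefficients are then polynomials in $\epsilon$, and $\varphi_\pm$ are entire in $\epsilon$. Comparison with $f(0)=I$ and eq.~(\ref{eq:deriv}) yields
\begin{equation}\label{eq:u}
u=\varphi_-\,I+\varphi_+\,\frac{i\pi+J}{(2\ell+1)!}.
\end{equation}
For $\Im\epsilon<0$ we use the mirror image of ${\cal Z}$ in the lower half-plane, and the only change is $i\pi\to-i\pi$.

\medskip\noindent{\em The spectral matrix.}
Where $\det I\ne0$, the columns of $uI^{-1}$ are $N$ independent decaying solutions. They span all solutions that are square integrable at infinity. Otherwise one such solution would also be regular at the origin, and ${\cal H}$ would have a non-real eigenvalue.

Let $\tilde\varphi(r;\epsilon)=\varphi_+(r;\bar\epsilon)^\dagger$. The Wronskian $\tilde\varphi'w-\tilde\varphi w'$ is constant in $r$. It equals $2\ell+1$ for $w=\varphi_-$ and $0$ for $w=\varphi_+$. The kernel $G$ of $({\cal H}-\epsilon)^{-1}$ is continuous at $r=r'$, and its $r$ derivative jumps there by $-1$. These conditions give, for $r>r'$,
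\begin{equation}\label{eq:G}
G(r,r')=\frac{1}{2\ell+1}\Big[\varphi_-(r)+\frac{\varphi_+(r)\,M}{(2\ell+1)!}\Big]\tilde\varphi(r').
\end{equation}
So $M$ extends analytically to every $\epsilon$ outside the spectrum, including the zeros of $\det I$.

The jump of $G$ across the real axis is $2\pi i\langle r|\delta(\epsilon-{\cal H})|r'\rangle$. It comes from $M$ alone, because the other factors are entire. Letting $r,r'\to0$ and using $(2\ell+1)!=(2\ell+1)!!\,(2\ell)!!$ gives eq.~(\ref{eq:main}).

Now insert eqs.~(\ref{eq:Wfull}) and (\ref{eq:main}) in eq.~(\ref{eq:A}), with $ds=2\sqrt s\,d\epsilon/m$. Inside the wedge $sK_1$ is analytic and falls exponentially, while $M$ grows at most like a power. The two sides of the real axis can thus be rotated onto ${\cal C}$, which gives eq.~(\ref{eq:therm}).

\medskip\noindent{\em Open channels.}
For $\epsilon>d_{\max}$, $I$ and $J$ are analytic across the real axis, so $M$ continues meromorphically from either side. By eq.~(\ref{eq:G}), a real pole would be an eigenvalue of ${\cal H}$.

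There is no such eigenvalue. Write the radial equation as $u''+Y(r)u=0$, where $Y$ is Hermitian, $Y\to P^2>0$, and $Y'$ is integrable at infinity. For a nonzero solution, $E=|u'|^2+u^\dagger Yu$ is positive at large $r$ and obeys $|E'|\le{\rm const}\,\|Y'\|E$. It thus has a positive limit. For an eigenfunction, $u$, $u''$ and hence $u'$ would be square integrable at infinity, so $E$ would be integrable.

Therefore $M(\epsilon\pm i0)$ are finite. Eq.~(\ref{eq:M}) gives $[M(\epsilon+i0)-M(\epsilon-i0)]\,I=2\pi i$, which shows that $I$ is invertible and proves eq.~(\ref{eq:open}).

\medskip
Eqs.~(\ref{eq:Wfull}--\ref{eq:therm}) extend the formula of ref.~\cite{EG}, and through it that of ref.~\cite{GG}, to all orders in the long-range force. Like $W(s)$, the matrix $M$ does not depend on temperature and has to be computed only once.

\section{RESULTS}

For $s$ waves with all channels open, $\rho=\pi I^{-1}$ and $I=\sum_kI_k$, with
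\begin{equation}\label{eq:series}
I_k=(-1)^k\sum_{b_1\ldots b_k}\int dz_0\cdots dz_k\;
Q^{-1}(z_0)\,U_{b_1}\,Q^{-1}(z_1)\cdots U_{b_k}\,Q^{-1}(z_k).
\end{equation}
The integral is over $z_j\ge z_{j-1}+\mu_{b_j}$. The particle masses enter only through positive Lorentzians, and the mediator masses only through the domain of integration.

For one channel and one mediator, $U=\alpha m$ and $p=mv/2$, where $v$ is the relative velocity. The Yukawa Sommerfeld factor $S=\rho/p$ is then exactly
\begin{equation}\label{eq:rods}
S=\frac{2\pi\alpha/v}{1-\Xi},\qquad
\Xi=\sum_{k\ge0}(-U)^k\!\!\int\limits_{z_j\ge z_{j-1}+\mu}\;\prod_{j=1}^k\frac{dz_j}{z_j^2+p^2}.
\end{equation}
Here $\Xi$ is the grand partition function of a gas of hard rods \cite{Tonks} of length $\mu$ and fugacity $-U$, with a Lorentzian weight. At $\mu=0$ the gas is ideal, $\Xi=e^{-2\pi\alpha/v}$, and Sommerfeld's formula is recovered. We are not aware of an earlier statement of eq.~(\ref{eq:open}) or (\ref{eq:rods}).

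Other known limits provide checks. For one Coulomb channel and any $\ell$, the substitution $z=p\cot t$ gives $X=e^{-2\eta t}$ with $\eta=U/2p$, and
\[
I=p^{-2\ell-1}\int_0^\pi e^{-2\eta t}\sin^{2\ell}t\;dt .
\]
This reproduces $S_\ell=S_0\prod_{j=1}^\ell(1+\eta^2/j^2)$ \cite{Iengo,Cassel}. For $\ell=0$ and $\Im\epsilon>0$, the Fourier series of $\ln\sin t$ gives $J$, and
\[
M=ip-U\,[\psi(1-i\eta)+\ln(-2ip)+\gamma_E],
\]
where $\psi$ is the digamma function. This is the subtracted Coulomb Green function at the origin, with its bound-state poles.

For general masses, $I_0=\pi P^{-1}$, and $I_1$ follows from the convolution of two Lorentzians. They give
\begin{equation}
\rho_{cc'}=p_c\,\delta_{cc'}+\sum_b(U_b)_{cc'}\arctan\frac{p_c+p_{c'}}{\mu_b}+O(U^2).
\end{equation}
This agrees with the one-loop result of ref.~\cite{DG}, once the latter is summed over incoming channels.

The higher orders are easy to bound. Let $\kappa=\sum_b\|U_b\|$, $p=\min p_c$ and $\mu=\min\mu_b$. Then
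\begin{equation}\label{eq:bounds}
\|I_k\|\le\frac{\pi}{p}\,\frac{(\pi\kappa/p)^k}{(k+1)!},\qquad
\|I_k\|\le\frac{\pi}{p}\,\frac{(4\kappa/\mu)^k}{k!}.
\end{equation}
The first bound uses only the ordering of the $k+1$ variables. For the second, which needs $\mu>0$, let $z_j$ be the variable closest to zero. Its integral is at most $\pi/p$. The $k-j$ later variables exceed $\mu/2$ and the $j$ earlier ones lie below $-\mu/2$. Together they contribute at most $(2/\mu)^k/[j!(k-j)!]$, and we sum over $j$. With massive mediators the series for $pI$ therefore converges uniformly down to zero velocity.

Each $I_k$ is Hermitian, as the reflection $z_j\to-z_{k-j}$ shows. Suppose that a partial sum $\tilde I$ has remainder at most $\Delta$ in norm, and that $\tilde I>\Delta$. For $\Gamma\ge0$ the exact rate is then enclosed by
\begin{equation}
\pi\Tr\Gamma(\tilde I+\Delta)^{-1}\le\Tr\Gamma\rho\le\pi\Tr\Gamma(\tilde I-\Delta)^{-1}.
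\end{equation}

As an example, take the neutral spin-singlet sector of the wino, with channels $\chi^0\chi^0$ and $\chi^+\chi^-$. The couplings are \cite{Hisano}
\[
U_W=\alpha_2m\begin{pmatrix}0&\sqrt2\\ \sqrt2&0\end{pmatrix},\qquad
\frac{U_Z}{\cos^2\theta_W}=\frac{U_\gamma}{\sin^2\theta_W}=\alpha_2m\begin{pmatrix}0&0\\0&1\end{pmatrix},
\]
so that $\kappa=(1+\sqrt2)\,\alpha_2m$. For $\alpha_2=1/30$ and $p\ge m/4$, the typical momentum at $T=m/24$, we have $\pi\kappa/p<1.02$. In units of $\pi/p$, the remainder is below $2\times10^{-3}$ after fourth order and below $4\times10^{-5}$ after sixth order. This holds for any wino mass and any splitting.

Closed channels do not spoil the convergence on the contour ${\cal C}$. For $\ell=0$, Gauss's formula for the arithmetic--geometric mean gives
\begin{equation}
B\le\kappa\sum_c\int\frac{dz}{|z^2+p_c^2|}
=\sum_c\frac{\pi\kappa}{{\rm agm}(|p_c|,\Re p_c)}
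\le\pi\kappa N\sqrt{\frac{2}{|\Im\epsilon|}},
\end{equation}
where we used $|p_c|\Re p_c\ge|\Im\epsilon|/2$. The last bound does not depend on the splittings. The middle expression grows only logarithmically near the vertex of ${\cal C}$, and the term of a channel tends to zero when that channel becomes heavy.

In coordinate space the same heavy channels produce exponentially growing solutions, whose numerical instability had to be circumvented in ref.~\cite{BHR}. They also limit the classical Born series for the Jost matrix \cite{Newton}. Its terms diverge if a closed channel grows faster than the potential falls, and likewise if there is a Coulomb tail. Eq.~(\ref{eq:X}) has neither problem.

When all mediators are massless, the open-channel $s$-wave result takes a closed form. Put $U=\sum_bU_b$. Eq.~(\ref{eq:delay}) becomes $X'=UQ^{-1}X$, and integrating it gives $UI=1-X(-\infty)$. For invertible $U$,
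\begin{equation}\label{eq:nonab}
\rho=\pi\,(1-\Xi)^{-1}U,\qquad
\Xi={\cal P}\exp\Big(-\int_{-\infty}^\infty dz\;U\,Q^{-1}(z)\Big),
\end{equation}
where ${\cal P}$ places smaller $z$ to the left. This extends Sommerfeld's formula to couplings that do not commute with the masses.

Since $Q$ is even, $X(-z)$ solves the same equation with $U\to-U$. Thus $\Xi[-U]=\Xi[U]^{-1}$, and
\begin{equation}\label{eq:odd}
\rho[U]-\rho[-U]=\pi U .
\end{equation}
By continuity this holds for singular $U$ as well. All odd orders in the coupling beyond the first therefore cancel in the rate, whatever the splittings. For two channels with purely off-diagonal $U$, conjugation by ${\rm diag}(1,-1)$ reverses the sign of $U$. The interference term is then exactly $\rho_{12}=\pi U_{12}/2$.

With massive mediators there is a simple lower bound, valid at any coupling. Let $\delta=\sum_b\mu_b\|U_b\|$. For $\ell=0$ and $p^2>\delta$,
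\begin{equation}\label{eq:lower}
\rho\ \ge\ (P^2-\delta)^{1/2}+\frac{\pi}{2}\,U
\end{equation}
as Hermitian matrices. For the wino sector above, at $m=3$~TeV, this applies for $p>140$~GeV.

To prove it, fix a vector $x$ and put $w=Q^{-1}XI^{-1}x$, so that $\int w\,dz=x$. By eq.~(\ref{eq:X}), $Qw=I^{-1}x-\sum_bU_b\int_{z+\mu_b}^\infty w$. Multiplying by $w^\dagger$ and integrating,
\[
x^\dagger I^{-1}x=\int w^\dagger Qw\,dz+\Re\sum_b\int dz\;w^\dagger(z)\,U_b\Big(\int_z^\infty w-\int_z^{z+\mu_b}w\Big).
\]
The term with $\int_z^\infty$ is a total derivative and gives $x^\dagger Ux/2$. The last term is at most $\delta\int|w|^2dz$ in modulus. The Cauchy--Schwarz inequality in each channel gives $\int w^\dagger(Q-\delta)w\,dz\ge x^\dagger(P^2-\delta)^{1/2}x/\pi$, and eq.~(\ref{eq:lower}) follows.

Our formulas are exact for the Hamiltonian (\ref{eq:H}), that is, for static potentials at leading order in the velocity. They do not include thermal screening, radiative capture at a finite rate, or departures from kinetic and relative chemical equilibrium. They also treat the annihilation to first order in $\Gamma$. The additional input needed to unitarize $s$-wave annihilation near a resonance \cite{BSS,PSS} is the real part of the Green function at the origin, which $M$ supplies. We have made no numerical scan of the MSSM, and so quote no new value for the upper bound on the neutralino mass.

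In summary, the Sommerfeld-corrected coannihilation rate and its thermal average are given by explicit convergent integrals, for a neutralino of any composition and with the physical masses of the gauge and Higgs bosons.

\begin{thebibliography}{99}

\bibitem{Planck} Planck Collaboration, Astron. Astrophys. 641 (2020) A6.

\bibitem{EG} J.~Edsj\"o and P.~Gondolo, Phys. Rev. D56 (1997) 1879; P.~Gondolo and J.~Edsj\"o, hep-ph/9711461.

\bibitem{Hisano} J.~Hisano, S.~Matsumoto, M.M.~Nojiri and O.~Saito, Phys. Rev. D71 (2005) 063528; J.~Hisano, S.~Matsumoto, M.~Nagai, O.~Saito and M.~Senami, Phys. Lett. B646 (2007) 34.

\bibitem{CST} M.~Cirelli, A.~Strumia and M.~Tamburini, Nucl. Phys. B787 (2007) 152.

\bibitem{HIU} A.~Hryczuk, R.~Iengo and P.~Ullio, JHEP 03 (2011) 069.

\bibitem{BHR} M.~Beneke, C.~Hellmann and P.~Ruiz-Femen\'{\i}a, JHEP 05 (2015) 115, arXiv:1411.6924, and papers I and II cited there.

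\bibitem{FPP} M.M.~Flores, K.~Petraki and T.~Pignard, arXiv:2610.30261.

\bibitem{Iengo} R.~Iengo, JHEP 05 (2009) 024.

\bibitem{Cassel} S.~Cassel, J. Phys. G37 (2010) 105009, arXiv:0903.5307.

\bibitem{Slatyer} T.R.~Slatyer, JCAP 02 (2010) 028, arXiv:0910.5713.

\bibitem{DG} M.~Drees and J.~Gu, Phys. Rev. D87 (2013) 063524, arXiv:1301.1350.

\bibitem{GS} K.~Griest and D.~Seckel, Phys. Rev. D43 (1991) 3191.

\bibitem{KL} S.~Kim and M.~Laine, JCAP 01 (2017) 013, arXiv:1609.00474.

\bibitem{Martin} A.~Martin, Nuovo Cimento 14 (1959) 403.

\bibitem{FRR} L.~Fonda, L.A.~Radicati and T.~Regge, Ann. Phys. 12 (1961) 68.

\bibitem{GZ} F.~Gesztesy and M.~Zinchenko, Math. Nachr. 279 (2006) 1041, math/0505120.

\bibitem{GG} P.~Gondolo and G.~Gelmini, Nucl. Phys. B360 (1991) 145.

\bibitem{Tonks} L.~Tonks, Phys. Rev. 50 (1936) 955.

\bibitem{Newton} R.G.~Newton, {\em Scattering Theory of Waves and Particles}, 2nd ed., Springer, 1982.

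\bibitem{BSS} K.~Blum, R.~Sato and T.R.~Slatyer, JCAP 06 (2016) 021.

\bibitem{PSS} A.~Parikh, R.~Sato and T.R.~Slatyer, arXiv:2410.18168.

\end{thebibliography}

\end{document}
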